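\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Newton polygons of confluent hypergeometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the Newton polygon of confluent hypergeometric sums at large primes in every residue class modulo the order of the characters, under a separation condition on the characters and apart from some cases of special monodromy. For twisted hyper-Kloosterman sums no such cases arise, and the answer is given by an assignment problem on the circle. We also disprove a conjecture of Zhang on twisted binomial sums.
\end{abstract}
\maketitle

\section{Introduction}

A confluent hypergeometric sum of type $(n,m)$, $n>m$, depends on $n+m$ multiplicative characters and on a parameter $t$ in a finite field of characteristic $p$ (Katz \cite{K}). Its $L$-function has $n$ reciprocal roots or poles, whose $p$-adic valuations are recorded by the Newton polygon. For hyper-Kloosterman sums ($m=0$) with trivial characters the valuations are $0,1,\dots,n-1$, by Dwork \cite{D}, Sperber \cite{S}, and Wan \cite{W}. Qin and Xu \cite{QX} showed, for all $n>m$, that the Newton polygon is the irregular Hodge polygon when the orders of the characters divide $p-1$.

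The other primes have remained a problem. Adolphson and Sperber \cite{AS2} gave a lower bound by an average of Hodge polygons, but their study of type $(2,0)$ in \cite{AS1} shows that the inequality can be strict for every $t$. The exact results known to us beyond type $(2,0)$ concern sums in one variable; see Zhu \cite{Zhu}, Blache and F\'erard \cite{BF}, Liu and Niu \cite{LN}, and Zhang \cite{Z}. Here we treat arbitrary $(n,m)$. We fix characters satisfying condition \eqref{hyp} below and let $p$ be large. We show that, provided certain minors of a matrix of hypergeometric series over ${\mathbb Q}$ are nonzero, the Newton polygon is the same for all $t$. It exceeds the average Hodge polygon by $(n-m)/(p-1)$ times the average order of vanishing of those minors.

This formula is established in Section 2. Section 3 shows that the minors are nonzero whenever $n-m$ is odd, and with two listed exceptions when $n-m$ is even. In Section 4 we remove the exceptions for hyper-Kloosterman sums and compute the orders of vanishing. Zhang \cite{Z} conjectured a formula of the same kind for binomials, and we end with a counterexample to it.

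\section{The Newton polygon}

Fix integers $n>m\geq 0$ with $n\geq 2$. Put $r=n-m$ and
\[ \epsilon=(1,\dots,1,-1,\dots,-1)\in{\mathbb Z}^{n+m}, \]
with $n$ entries equal to $1$. Fix $M\geq 1$ and $\alpha=(\alpha_1,\dots,\alpha_{n+m})\in(M^{-1}{\mathbb Z}/{\mathbb Z})^{n+m}$. Our standing hypothesis is that for $i,j\leq n<l$,
\begin{equation}\label{hyp}
\alpha_i+\alpha_l\neq 0,\qquad\text{and}\qquad r\alpha_i\neq r\alpha_j\ \text{ if }\ \alpha_i\neq\alpha_j.
\end{equation}
The first condition is the usual one for irreducibility. The second is automatic if $\gcd(r,M)=1$. Repeated characters are allowed.

Let $p\nmid M$ be prime, let $f$ be the order of $p$ modulo $M$, and let $q=p^a$ with $f\mid a$. Let $\omega$ be the Teichm\"uller character and $\psi$ a nontrivial additive character of ${\mathbb F}_p$. For $t\in{\mathbb F}_q^\times$ and $e\geq 1$ put
\[ {\rm Hyp}_e(t)=\sum_{\substack{x\in({\mathbb F}_{q^e}^\times)^{n+m}\\ x^\epsilon=t}} \psi\big({\rm Tr}(x_1+\cdots+x_{n+m})\big)\prod_{l=1}^{n+m}\omega(x_l)^{-(q^e-1)\alpha_l}. \]
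Up to the sign of $t$ and of the sum, this is the hypergeometric sum of \cite{K}. The series
\[ P_t(T)=\exp\bigg((-1)^{n+m}\sum_{e\geq 1}{\rm Hyp}_e(t)\frac{T^e}{e}\bigg) \]
is a polynomial of degree $n$. Let $s_1(t)\leq\cdots\leq s_n(t)$ be the $q$-adic valuations of its reciprocal roots. They do not change when ${\mathbb F}_q$ is enlarged.

Write $\langle x\rangle$ for the fractional part of $x$, $|u|$ for the sum of the coordinates of $u$, and ${\bf e}_l$ for the standard unit vectors. For $i\leq n$ let $\rho(i)$ be the number of $j<i$ with $\alpha_j=\alpha_i$. For $\tau\in{\mathbb Z}$ put
\[ b_\tau(i)=\big(\langle p^\tau(\alpha_l-\epsilon_l\alpha_i)\rangle\big)_{l=1}^{n+m},\qquad
v_\tau(i)=b_\tau(i)+\sum_{\substack{j<i\\ \alpha_j=\alpha_i}}{\bf e}_j,\qquad h_\tau(i)=|v_\tau(i)|. \]
Since
\begin{equation}\label{cong}
h_\tau(i)\equiv p^\tau(\alpha_1+\cdots+\alpha_{n+m}-r\alpha_i)\pmod{{\mathbb Z}},
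\end{equation}
condition \eqref{hyp} implies that $h_\tau(1),\dots,h_\tau(n)$ are distinct elements of $M^{-1}{\mathbb Z}$.

Fix $k$ with $1\leq k\leq n$. Let $S_\tau$ be the set of the $k$ indices with the smallest values of $h_\tau$, and put
\[ H_k=\frac1f\sum_{\tau=1}^f\sum_{i\in S_\tau}h_\tau(i). \]
The points $(k,H_k)$ form the average Hodge polygon. Call a subset of $\{1,\dots,n\}$ \emph{initial} if, together with $i$, it contains every $j<i$ with $\alpha_j=\alpha_i$. Each $S_\tau$ is initial.

Let $A_\tau(\lambda)$ be the $n\times n$ matrix with entries
\begin{equation}\label{A}
A_\tau(\lambda)_{ij}=\sum_{\substack{\sigma\in v_i+{\mathbb Z}\\ \sigma\geq 0}}\lambda^\sigma\,[z^{\rho(i)}]\prod_{l=1}^{n+m}\frac{\Gamma(1-b_l-\epsilon_lz)}{\Gamma(1-v_l+\epsilon_l(\sigma-z))},
\end{equation}
where $b=b_\tau(i)$, $v=v_\tau(j)$, and $[z^\rho]$ extracts the coefficient of $z^\rho$. In each factor the two arguments differ by an integer, so the factor is a rational function of $z$, regular at $0$. The entries therefore lie in ${\mathbb Q}[[\lambda^{1/M}]]$. The exponent $\sigma=0$ occurs only if $\alpha_i=\alpha_j$, and the product is then $(-z)^{\rho(j)}$. Thus $A_\tau(0)$ is diagonal with entries $\pm1$.

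We write $X[S,S']$ for the minor of a matrix $X$ with rows $S$ and columns $S'$. Put
\[ \Delta_\tau=A_\tau(\lambda)[S_{\tau-1},S_\tau], \]
and let $\kappa_\tau$ be the least exponent of $\lambda$ that occurs in $\Delta_\tau$. These objects have period $f$ in $\tau$ and depend on $p$ only modulo $M$.

\begin{theorem}\label{main}
There is a constant $p_0=p_0(n,m,M)$ such that the following holds for all $p>p_0$ and all $t\in\overline{\mathbb F}_p^\times$. If $\Delta_1,\dots,\Delta_f$ are nonzero, then
\begin{equation}\label{formula}
s_1(t)+\cdots+s_k(t)=H_k+\frac{n-m}{p-1}\cdot\frac{\kappa_1+\cdots+\kappa_f}{f}.
\end{equation}
If one of them is zero, then $s_1(t)+\cdots+s_k(t)\geq H_k+1/(fM)$.
\end{theorem}

The theorem rests on an approximation of Frobenius by truncated hypergeometric series. For the Hasse-Witt matrix of a hypersurface, an identity of this kind is given in \cite[Proposition 3.8]{AS3}.

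Normalize $\ord p=1$. Let $\gamma$ be a zero of $\sum_{j\geq0}x^{p^j}/p^j$ with $\ord\gamma=1/(p-1)$, and let ${\mathcal O}$ be the ring of integers of ${\mathbb Q}_q(\gamma^{1/M})$. After enlarging ${\mathbb F}_q$ we may assume that $t$ has an $M$-th root. Let $t_\tau^{1/M}$ be the Teichm\"uller lift of the $p^{-\tau}$-th power of this root, and put $\lambda_\tau^{1/M}=\gamma^{r/M}t_\tau^{1/M}$. Thus $\ord\lambda_\tau=r/(p-1)$. Let $A_\tau^*$ be the matrix obtained from $A_\tau$ by keeping the terms with $\sigma<p/M$.

\begin{proposition}\label{frob}
Let $p>n+m$. Then $A^*_\tau$ has $p$-integral coefficients, and
\[ P_t(T)=\det(1-T\Phi_1\cdots\Phi_a),\qquad \Phi_\tau={\rm diag}\big(\gamma^{(p-1)h_{\tau-1}(i)}\big)\,C_\tau, \]
where $C_\tau$ is an $n\times n$ matrix over ${\mathcal O}$ with
\[ C_\tau\equiv L_\tau A^*_\tau(\lambda_\tau)\pmod{p^{1/M}}. \]
Here $L_\tau\in{\rm GL}_n({\mathbb Z}_p)$, and its $(i,j)$ entry is zero unless $j\leq i$ and $\alpha_j=\alpha_i$.
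\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem $\ref{main}$]
For given $n,m,M$, only finitely many series $\Delta_\tau$ occur. Take $p_0\geq n+m$ so large that, for $p>p_0$, each nonzero one has a $p$-adic unit as its lowest coefficient and satisfies
\begin{equation}\label{small}
\frac{r\kappa_\tau}{p-1}<\frac1{2M}.
\end{equation}
Since $S_{\tau-1}$ is initial, multiplication by $L_\tau$ changes the minors with rows $S_{\tau-1}$ by a unit. So $C_\tau[S_{\tau-1},S_\tau]$ has valuation $r\kappa_\tau/(p-1)$ if $\Delta_\tau\neq0$, and at least $1/M$ if $\Delta_\tau=0$.

Write $P_t(T)=\sum_l(-1)^lc_lT^l$. By the Cauchy-Binet formula, $c_k$ is a sum over all sequences $T_0,T_1,\dots,T_a=T_0$ of $k$-element subsets of $\{1,\dots,n\}$. The term of such a sequence has valuation
\begin{equation}\label{term}
\sum_{\tau=1}^a\sum_{i\in T_\tau}h_\tau(i)+\sum_{\tau=1}^a\ord C_\tau[T_{\tau-1},T_\tau].
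\end{equation}
In particular, $\ord c_l\geq aH_l$ for every $l$.

Suppose that all $\Delta_\tau$ are nonzero. For the sequence $(S_\tau)$, expression \eqref{term} is $a$ times the right-hand side of \eqref{formula}. Consider a sequence that differs from it in $N\geq1$ places modulo $a$. The first sum in \eqref{term} increases by at least $N/M$. At most $2N$ terms of the second sum change, and by \eqref{small} each decreases by less than $1/(2M)$. Hence $(S_\tau)$ gives the unique term of least valuation, and $a^{-1}\ord c_k$ equals the right-hand side of \eqref{formula}.

The second differences of $l\mapsto H_l$ are at least $1/M$. So for $l<k<l'$, the chord from $(l,H_l)$ to $(l',H_{l'})$ passes at least $1/(2M)$ above $(k,H_k)$. By \eqref{small}, the point $(k,a^{-1}\ord c_k)$ is then a vertex of the Newton polygon. This proves \eqref{formula}.

Suppose instead that $\Delta_\tau=0$. Then $f\geq2$, because principal minors of $A_\tau$ are nonzero. For each of the $a/f$ indices $\tau'\equiv\tau\pmod f$, either $(T_{\tau'-1},T_{\tau'})\neq(S_{\tau'-1},S_{\tau'})$ or $\ord C_{\tau'}[T_{\tau'-1},T_{\tau'}]\geq1/M$. Hence $a^{-1}\ord c_k\geq H_k+1/(fM)$. This holds over every extension of ${\mathbb F}_q$. It therefore bounds all power sums of the $k$-fold products of reciprocal roots, and so bounds those products themselves.
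\end{proof}

To prove Proposition \ref{frob} we use Dwork's theory in the twisted form of \cite{AS2}. Let $E(x)=\sum_\nu E_\nu x^\nu\in{\mathbb Z}_p[[x]]$ be the Artin-Hasse series, with $\gamma$ chosen so that $E(\gamma)=\psi(1)$. Set $E_\nu=0$ unless $\nu$ is a nonnegative integer, and $E_\nu=\prod_lE_{\nu_l}$ for a vector $\nu$. Put
\[ U_\tau=\{u\in{\mathbb R}_{\geq0}^{n+m}\mid \text{$u_i=0$ and $u\equiv b_\tau(i)\bmod{\mathbb Z}^{n+m}$ for some $i\leq n$}\}. \]
On the torus $x^\epsilon=t_\tau$ use the coordinates $y=\gamma x$, so that $y^{u+\sigma\epsilon}=\lambda_\tau^\sigma y^u$. Up to constant factors, the $y^u$ with $u\in U_\tau$ are the monomials with exponent in $p^\tau\alpha+{\mathbb Z}^{n+m}$ that lie in the cone over the Newton polytope of $\sum x_l$. The weight of $y^u$ is $|u|$.

Let $B_\tau$ be the $p$-adic completion of the free ${\mathcal O}$-module on these monomials. Multiplication by $\prod_lE(y_l)$, followed by Dwork's operator $x^{pu}\mapsto x^u$, is the map $\Phi_\tau:B_\tau\to B_{\tau-1}$ given by
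\begin{equation}\label{Phi}
\Phi_\tau(y^v)=\sum_{u\in U_{\tau-1}}\gamma^{(p-1)|u|}\bigg(\sum_{\sigma\geq 0}E_{pu-v+\sigma\epsilon}\lambda_\tau^\sigma\bigg)y^u.
\end{equation}
Negative $\sigma$ do not contribute, since $u_i=0$ for some $i\leq n$. The associated differential operators have the form
\[ D_l=y_l\frac{\partial}{\partial y_l}+y_l+\sum_{j\geq1}\delta_jy_l^{p^j},\qquad \ord\delta_j\geq p^j-1. \]
The operators $\nabla_l=\epsilon_lD_l-D_1$, $2\leq l\leq n+m$, act on $B_\tau$, commute, and satisfy $\Phi_\tau\nabla_l=p\nabla_l\Phi_\tau$. Dwork's trace formula expresses $P_t(T)$ as the alternating product of the characteristic series of Frobenius on the terms of their Koszul complex. If this complex is a resolution of ${\mathcal H}_\tau=B_\tau/\sum_l\nabla_lB_\tau$, it gives
\[ P_t(T)=\det(1-T\Phi_1\cdots\Phi_a\mid{\mathcal H}_0). \]
For trivial characters and $m=0$, the basis in the next lemma is of the type used in \cite{AS4}.

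\begin{lemma}\label{basis}
The Koszul complex is a resolution of ${\mathcal H}_\tau$, which is free over ${\mathcal O}$ on the classes of $y^{v_\tau(i)}$, $i\leq n$. Let $\mu_i(u)\in{\mathcal O}$ be the $i$-th coordinate of the class of $y^u$.

{\rm(a)} If $|u|<h_\tau(i)$, then $\mu_i(u)\equiv0\pmod{p^{p-1}}$.

{\rm(b)} The $u\in U_\tau$ with $|u|=h_\tau(i)$ are the vectors $b_\tau(i)+c$ with $c\in{\mathbb Z}_{\geq0}^{n+m}$ and $|c|=\rho(i)$. For these, $\mu_i(u)\equiv\prod_l\epsilon_l^{c_l}\pmod{p^{p-1}}$.
\end{lemma}

\begin{proof}
Put ${\mathcal O}'={\mathcal O}/p^{p-1}$ and filter $B_\tau/p^{p-1}B_\tau$ by weight. If $u+{\bf e}_l\notin U_\tau$, then $y_ly^u=\lambda_\tau^\sigma y^{u'}$ with $\sigma>0$ and $u'\in U_\tau$, and $|u'|=|u|+1-r\sigma<|u|+1$. So the associated graded module is
\[ \bigoplus_{\mathcal C}\ y^{b_\tau({\mathcal C})}\,{\mathcal O}'[y_1,\dots,y_{n+m}]\Big/\Big(\prod_{i\in{\mathcal C}}y_i\Big), \]
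where ${\mathcal C}$ runs over the classes of indices $i\leq n$ with equal $\alpha_i$, and $b_\tau({\mathcal C})$ is the common value of $b_\tau$ on ${\mathcal C}$.

On this module $\nabla_l$ acts as $\epsilon_ly_l-y_1$. The Koszul complex of these linear forms on the summand of ${\mathcal C}$ is a resolution of ${\mathcal O}'[z]/(z^{\#{\mathcal C}})$, where $y_l\mapsto\epsilon_lz$. The monomial $y^{v_\tau(i)}$ maps to $z^{\rho(i)}$. The first assertion follows modulo $p^{p-1}$ by induction on the weight, and then over ${\mathcal O}$ because $B_\tau$ is complete and torsion-free.

The same induction writes $y^u$, modulo $p^{p-1}$, in terms of basis elements of weight at most $|u|$, and the coefficient in weight $|u|$ is the one computed in the graded module. This gives (a) and the congruence in (b). Finally, if $|u|=h_\tau(i)$, then \eqref{hyp} and \eqref{cong} force $u\equiv b_\tau(i)\bmod{\mathbb Z}^{n+m}$. Conversely, each vector listed in (b) lies in $U_\tau$, because $\rho(i)$ is less than the size of the class of $i$.
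\end{proof}

\begin{proof}[Proof of Proposition $\ref{frob}$]
We compute the $(i,j)$ entry of $\Phi_\tau$ in the bases of Lemma~\ref{basis}. Put $v=v_\tau(j)$, $b'=b_{\tau-1}(i)$, and $h=h_{\tau-1}(i)$. In \eqref{Phi}, the terms with $|u|>h$ contribute valuation at least $h+1/M$. So do those with $|u|<h$, by Lemma \ref{basis}(a), since $h\leq n+m-1\leq p-2$. By Lemma \ref{basis}(b),
\begin{equation}\label{entry}
(C_\tau)_{ij}\equiv\sum_{\substack{\sigma\in v_i+{\mathbb Z}\\ 0\leq\sigma<p/M}}\lambda_\tau^\sigma\,[z^{\rho(i)}]\prod_lG_{\nu_l}(\epsilon_lz)\pmod{p^{1/M}},
\end{equation}
where
\[ \nu=pb'-v+\sigma\epsilon,\qquad G_e(z)=\sum_{c\geq0}E_{e+pc}z^c. \]
We have dropped the terms with $\sigma\geq p/M$, for which $\ord\lambda_\tau^\sigma>1/M$. In the remaining terms $\nu_l\leq p-1$, since $b'_l\leq1-1/M$.

The logarithmic derivative of $E$ gives $eE_e=\sum_{j\geq0}E_{e-p^j}$ for all integers $e$. Hence
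\begin{equation}\label{rec}
G_{e-1}(z)\equiv(e-z)G_e(z)\pmod{(p,z^p)}\qquad\text{for $e\leq p-1$.}
\end{equation}
Write $pb'=d+b$ with $b=b_\tau(i)$. Then $d_l$ is an integer with $0\leq d_l\leq p-1$ and $d_l\equiv-b_l\pmod p$. We use \eqref{rec} to pass from $d_l$ to $\nu_l$. This involves division only by factors $e-\epsilon_lz$ with $1\leq e\leq p-1$. So the factors in \eqref{A} have $p$-integral expansions for $\sigma<p/M$, and
\[ G_{\nu_l}(\epsilon_lz)\equiv G_{d_l}(\epsilon_lz)\,\frac{\Gamma(1-b_l-\epsilon_lz)}{\Gamma(1-v_l+\epsilon_l(\sigma-z))}\pmod{(p,z^p)}. \]
The series $\prod_lG_{d_l}(\epsilon_lz)$ depends only on $\tau$ and the class of $i$. Its constant term $\prod_l1/d_l!$ is a unit. For $i'\leq i$ in the class of $i$, let $(L_\tau)_{ii'}$ be its coefficient of $z^{\rho(i)-\rho(i')}$, and let the other entries of $L_\tau$ be zero. Then \eqref{entry} is the required congruence.
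\end{proof}

\section{Nonvanishing of the minors}

We now show that \eqref{formula} applies outside a short list of cases.

\begin{theorem}\label{nonzero}
The minors $\Delta_\tau$ are nonzero, except possibly when

{\rm(i)} $n-m=6$ and $n\in\{7,8,9\}$, or

{\rm(ii)} $n-m$ is even and $k=n/2$.

\noindent In particular, if $n-m$ is odd and $p>p_0$, then \eqref{formula} gives the whole Newton polygon for every $t$.
\end{theorem}

Fix $\tau$, and put $\beta_l=\langle p^\tau\alpha_l\rangle$ and $\theta=\lambda\,d/d\lambda$. For $i\leq n$ and $v\in\beta+{\mathbb Z}^{n+m}+M^{-1}{\mathbb Z}\epsilon$, define
\begin{equation}\label{g}
g_{i,v}=[z^{\rho(i)}]\sum_{\sigma\in v_i+{\mathbb Z}}\lambda^{\sigma-z}\prod_{l=1}^{n+m}\frac{\Gamma(1-b_l-\epsilon_lz)}{\Gamma(1-v_l+\epsilon_l(\sigma-z))},\qquad b=b_\tau(i).
\end{equation}
For $l$ in the class of $i$, the $l$-th factor has a simple zero at $z=0$ if $\sigma<v_l$, and is nonzero there otherwise. So sufficiently negative $\sigma$ do not contribute, and $g_{i,v}\in{\mathbb Q}((\lambda^{1/M}))[\log\lambda]$. The functional equation of $\Gamma$ gives
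\begin{equation}\label{contig}
g_{i,v+{\bf e}_l}=(\epsilon_l\theta-v_l)g_{i,v},\qquad g_{i,v+c\epsilon}=\lambda^cg_{i,v}.
\end{equation}

Let $W$ be the matrix $(g_{i,v_\tau(j)})$. Since $v_\tau(j)\geq0$, only $\sigma\geq 0$ contribute to it. It thus differs from $A_\tau$ only through the factor $\lambda^{-z}$, which adds to each row multiples of the earlier rows of its class. Hence $W$ is invertible and, as $S_{\tau-1}$ is initial,
\begin{equation}\label{W}
\Delta_\tau=W[S_{\tau-1},S_\tau].
\end{equation}

\begin{proof}[Proof of Theorem $\ref{nonzero}$]
Choose $w\in\beta+{\mathbb Z}^{n+m}$ with $w\leq v_\tau(j)+\beta_j\epsilon$ for all $j$, and put $g_i=g_{i,w}$. By \eqref{contig}, $W_{ij}=\lambda^{-\beta_j}P_j(\theta)g_i$ for polynomials $P_j\in{\mathbb Q}[Z]$, and each $g_i$ is annihilated by
\[ \prod_{l\leq n}(\theta-w_l)-\lambda\prod_{l>n}(-\theta-w_l). \]
Since $W$ is invertible, the $g_i$ form a basis of solutions.

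By the first condition in \eqref{hyp}, this hypergeometric operator is irreducible. By the second, it is not Kummer induced: otherwise $\{w_1,\dots,w_n\}$ would be stable modulo ${\mathbb Z}$ under translation by $1/d$, for a common divisor $d>1$ of $n$ and $m$. Let $G$ be the derived group of the identity component of its differential Galois group. For such operators Katz \cite[Theorem 3.6]{K} proves that $G={\rm SL}_n$ if $r$ is odd, and that outside case (i), $G$ is ${\rm SL}_n$, ${\rm Sp}_n$, or ${\rm SO}_n$ if $r$ is even.

Let $K$ be an algebraic closure of the Picard-Vessiot field. Let $X\subseteq K^n$ be spanned by the columns $(P_j(\theta)g_i)_i$ with $j\in S_\tau$. Let $Y\subseteq K^n$ be defined by the vanishing of the coordinates in $S_{\tau-1}$. Their dimensions are $k$ and $n-k$.

Suppose that $\Delta_\tau=0$. Applying the Galois group to this relation shows that $\phi X\cap Y\neq0$ for all $\phi\in G({\mathbb C})$, hence by density for all $\phi\in G(K)$. Take $\phi$ in the dense open set where the dimension of this intersection is least, and let $0\neq x\in \phi X\cap Y$. The rank of $\phi X\to K^n/Y$ is constant on that set, so differentiation gives
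\[ {\rm Lie}(G)\,x\subseteq \phi X+Y\neq K^n. \]
This is impossible for ${\rm SL}_n$ and ${\rm Sp}_n$, where ${\rm Lie}(G)\,x=K^n$.

For ${\rm SO}_n$ we have ${\rm Lie}(G)\,x=x^\perp$. So $\phi X+Y=x^\perp$, and $x$ lies in the radicals of both $\phi X$ and $Y$. These radicals are totally isotropic. A general translate of one totally isotropic subspace meets another only if both have dimension $n/2$. Thus $k=n/2$.
\end{proof}

\section{Hyper-Kloosterman sums}

When $m=0$ there are no exceptions, and $\kappa_\tau$ is the least cost of moving $S_{\tau-1}$ to $S_\tau$ in one direction around the circle ${\mathbb R}/{\mathbb Z}$.

\begin{theorem}\label{kl}
Let $m=0$. Then $\Delta_\tau\neq0$ for all $k$ and $\tau$, and
\begin{equation}\label{cost}
\kappa_\tau=\min_\pi\sum_{i\in S_{\tau-1}}\big\langle p^\tau(\alpha_i-\alpha_{\pi(i)})\big\rangle,
\end{equation}
where $\pi$ runs over the bijections $S_{\tau-1}\to S_\tau$.
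\end{theorem}

Many bijections may attain the minimum, and we must show that their contributions do not cancel. Let $\xi_1\leq\cdots\leq\xi_n$ be real numbers, and put $P_c(Z)=\prod_{c'<c}(Z-\xi_{c'})$ for $1\leq c\leq n+1$. Fix a subset $I=\{i_1<\cdots<i_k\}$ of $\{1,\dots,n\}$ and put $R(Z)=\prod_{c\in I}(Z-\xi_c)$. For $J=\{j_1<\cdots<j_k\}$, let $d(J)$ be the determinant of $P_{j_1},\dots,P_{j_k}$ in the basis $1,Z,\dots,Z^{k-1}$ of ${\mathbb R}[Z]/(R)$. Write $J\leq I$ if $j_s\leq i_s$ for all $s$.

\begin{lemma}\label{pos}
Suppose that $I$ contains, together with $c$, every $c'<c$ with $\xi_{c'}=\xi_c$. Then $d(J)>0$ if $J\leq I$, and $d(J)=0$ otherwise.
\end{lemma}

We postpone the proof of the lemma.

\begin{proof}[Proof of Theorem $\ref{kl}$]
List the indices $i$ in lexicographic order of $(\beta_i,i)$. Move an initial segment of the list to the end, so that every initial segment of the new list contains at least as many elements of $S_\tau$ as of $S_{\tau-1}$. This is achieved by cutting where the difference of the two counts is least.

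If $i$ is in position $c$ of the new list, put $\xi_c=w_i=\beta_i+1$ if $i$ was moved, and $\xi_c=w_i=\beta_i$ otherwise. Then $\xi_1\leq\cdots\leq\xi_n\leq\xi_1+1$. Let $I$ and $J$ be the sets of positions of $S_{\tau-1}$ and $S_\tau$. We have $J\leq I$, and $I$ satisfies the hypothesis of Lemma \ref{pos} because $S_{\tau-1}$ is initial.

If $j$ is in position $c$, then $v_\tau(j)+\xi_c\epsilon$ is obtained from $w$ by adding $1$ to the coordinates that precede $j$ in the list. By \eqref{contig},
\[ W_{ij}=\lambda^{-\xi_c}P_c(\theta)g_{i,w}. \]
Now let $i$ be in position $c$. Since $m=0$, the product in \eqref{g}, taken with $v=w$, vanishes at $z=0$ to order exactly $\#\{l\mid\alpha_l=\alpha_i,\ w_l>\sigma\}$. This order exceeds $\rho(i)$ for $\sigma<\xi_c$. For $\sigma=\xi_c$ it equals $\rho(i)-\#\{c'<c\mid\xi_{c'}=\xi_c\}$. Hence
\[ g_{i,w}=\lambda^{\xi_c}Q_c(\log\lambda)+(\text{higher powers of }\lambda), \]
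where $Q_c$ is a polynomial of degree exactly $\#\{c'<c\mid\xi_{c'}=\xi_c\}$.

The functions $\lambda^{\xi_c}Q_c(\log\lambda)$, $c\in I$, therefore form a basis of solutions of $R(\theta)$. Their Wronskian with respect to $\theta$ is a nonzero constant times $\prod_{c\in I}\lambda^{\xi_c}$. By \eqref{W}, $\Delta_\tau$ is a nonzero constant times
\[ d(J)\lambda^\kappa+(\text{higher powers of }\lambda),\qquad \kappa=\sum_{c\in I}\xi_c-\sum_{c\in J}\xi_c. \]
Lemma \ref{pos} now gives $\Delta_\tau\neq 0$ and $\kappa_\tau=\kappa$.

It remains to identify $\kappa$ with the minimum in \eqref{cost}. As $\langle x+x'\rangle\leq\langle x\rangle+\langle x'\rangle$, we may restrict to bijections that fix $S_{\tau-1}\cap S_\tau$. Both sets are initial, so $\alpha_{\pi(i)}\neq\alpha_i$ for all other $i$. The sum in \eqref{cost} is then $\kappa$ plus the number of $i$ that precede $\pi(i)$ in the list. Since $J\setminus I\leq I\setminus J$, this number can be made zero.
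\end{proof}

The $d(J)$ are values of factorial Schur polynomials. The recursion below is their Pieri rule, used in a similar way by Molev and Sagan \cite{MS}.

\begin{proof}[Proof of Lemma $\ref{pos}$]
Put $R_s=\prod_{s'\leq s}(Z-\xi_{i_{s'}})$. If $j_s>i_s$, then the $k-s+1$ polynomials $P_{j_s},\dots,P_{j_k}$ are multiples of $R_s$. Modulo $R$ they lie in a space of dimension $k-s$, so $d(J)=0$.

For $J=I$, the matrix in the basis $R_0,\dots,R_{k-1}$ is triangular. Its diagonal entries are $\prod_{c<i_s,\,c\notin I}(\xi_{i_s}-\xi_c)$, which are positive by the hypothesis on $I$.

Multiplication by $Z$ on ${\mathbb R}[Z]/(R)$ has trace $\sum_{c\in I}\xi_c$, and $ZP_c=\xi_cP_c+P_{c+1}$. Therefore
\[ \bigg(\sum_{c\in I}\xi_c-\sum_{c\in J}\xi_c\bigg)d(J)=\sum_{\substack{c\in J\\ c+1\notin J}}d\big((J\setminus\{c\})\cup\{c+1\}\big). \]
Let $J\leq I$ and $J\neq I$. The factor on the left is positive, since $\xi_{j_s}=\xi_{i_s}$ for all $s$ would force $J=I$ by the hypothesis on $I$. By descending induction on $\sum_sj_s$, all terms on the right are nonnegative. If $s$ is the largest index with $j_s<i_s$, the term $c=j_s$ is positive. Hence $d(J)>0$.
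\end{proof}

{\bf Remark 1:} Take $m=0$ and $\alpha=(0,\dots,0,1/M)$ with $M>n$, and let $p\equiv-1\pmod M$ be large. For $k<n$ we have $S_0=\{1,\dots,k\}$ and $S_1=\{1,\dots,k-1,n\}$. Thus $H_k=\binom k2+n/(2M)$ and $\kappa_1=\kappa_2=1/M$. For every $t$ the slopes are
\[ \eta,\ 1,\ 2,\ \dots,\ n-2,\ n-1-\eta,\qquad\text{where }\ \eta=\frac{n(p+1)}{2M(p-1)}. \]

{\bf Remark 2:} For the sums $\sum_x\chi(x)\psi({\rm Tr}(x^d+tx^e))$ with $\gcd(d,e)=1$, Zhang \cite{Z} bounds the Newton polygon from below by an assignment problem similar to \eqref{cost}. He conjectures that the bound is attained once $p$ is large in terms of $d$ and the order of $\chi$ \cite[Conjecture 1.5]{Z}. For $p>(d-e)(2d-1)$, he proves that it is attained if and only if certain $p$-integral Hasse numbers are all units \cite[Theorem 1.2]{Z}.

The conjecture is false. Take $d=5$, $e=2$, any prime $p=25c+6$, and $\chi=\omega^{-u}$ with $u=20c+4$, a character of order $5$. One of the Hasse numbers is
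\[ \sum_\pi{\rm sgn}(\pi)\prod_{i=0}^1\frac1{x_i!\,y_i!},\qquad 5x_i+2y_i=pi-\pi(i)+u,\quad 0\leq y_i\leq4, \]
summed over the permutations $\pi$ of $\{0,1\}$ that minimize $y_0+y_1$. The pairs $(x_i,y_i)$ are $(4c,2)$ and $(9c+1,2)$ for the identity, and $(4c-1,4)$ and $(9c+2,0)$ for the transposition. Both permutations are minimal, and the sum is
\[ \frac1{(4c)!\,(9c+2)!}\bigg(\frac{9c+2}{4}-\frac{4c}{24}\bigg)=\frac{p}{12\,(4c)!\,(9c+2)!}. \]
This is not a unit, so the bound fails to be attained for infinitely many $p$.

{\bf Remark 3:} We have not determined the Newton polygon for $p\leq p_0$, or when \eqref{hyp} fails, or at an abscissa $k$ where some $\Delta_\tau$ vanishes. The last case requires $m>0$, and the proof of Theorem \ref{nonzero} confines it to case (i) of that theorem or to $G={\rm SO}_n$ with $k=n/2$.

\end{document}
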